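\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\ord}{ord}
\newcommand{\dd}{\mathfrak d}
\newcommand{\mm}{\mathfrak m}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}

\title{Two obstructions to local lifting beyond the KGB obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{Local lifting problem, KGB obstruction, $p$-adic disc, lifting in towers, Hasse--Arf theorem}
\subjclass{14H37, 14H30, 11S15, 14G22}

\begin{abstract}
Let $p$ be an odd prime. We prove that a lift to characteristic zero of a local action with noncyclic Sylow $p$-subgroup extends only to lifts of groups of bounded order. This follows from a theorem of Jordan type for $p$-groups acting on the $p$-adic disc, which holds for every prime. We also prove that every liftable local action of a group of order $p^3$ has integral upper ramification jumps. Examples show that neither restriction follows from the vanishing of the KGB obstruction.
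\end{abstract}
\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$. A \emph{local action} of a finite group $G$ is an embedding
\[
G\hookrightarrow \Aut_k(k[[z]]).
\]
A \emph{lift} of it is an action of $G$ on $R[[Z]]$, with $R$ a discrete valuation ring finite over $W(k)$, whose reduction is the given action. The local lifting problem asks which local actions have a lift. Geometrically, a lift is an action on the $p$-adic open unit disc $D$, and it gives a branched cover $D\to D/G$ of discs.

Cyclic actions always lift, by Obus--Wewers \cite{OW} and Pop \cite{Pop}. In general the ramification filtration imposes necessary conditions: the obstruction of Bertin \cite{Bertin}, its refinement the KGB obstruction \cite{CGH}, and the Hurwitz tree obstruction of Brewis--Wewers \cite{BrW}. Obus \cite{Obus} conjectured that the KGB obstruction is the only one when the Sylow $p$-subgroup is cyclic.

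Kontogeorgis and Terezakis \cite{KT} looked for a stronger obstruction in the representation on holomorphic differentials, and proposed a non-liftable action of the dihedral group $D_{125}$. Dang and Vasiu \cite{DV} showed that the representation in question does lift. It is now known that for odd $p$ every local action of $D_{p^n}$ lifts; see Hayashi \cite{Hayashi}, and Kalita--Ray \cite{KR}, who also treat metacyclic groups. Obstructions beyond KGB must therefore be sought among groups with noncyclic Sylow subgroup. The known ones that depend only on the ramification filtration concern generalized quaternion groups \cite{BrW} and elementary abelian groups with small conductor \cite{Pagot}.

We give two new obstructions. The first applies to every noncyclic $p$-group. Let $v$ be the valuation with $v(p)=1$, and let $T$ be a coordinate on the disc $D/G$.

\begin{theorem}\label{th:jordan}
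For every prime $p$ and every $\sigma>0$ there is a constant $B(p,\sigma)$ with the following property. Consider a lift of a local action of a $p$-group $G$, and a normal subgroup $M$ with $G/M$ noncyclic. Suppose that the branch points of $D/M\to D/G$ lie in a closed disc $\{v(T-t_0)\ge\sigma\}$. Then $G$ has a cyclic normal subgroup of index at most $B(p,\sigma)$. If $p$ is odd, then $|G|\le B(p,\sigma)$.
\end{theorem}

The constant does not depend on $R$ or on the ramification jumps, and nothing is assumed about the other branch points of $D\to D/G$.

Say that a lift of a local $G$-action \emph{extends} a lift of a local $G_0$-action on a disc $D_0$ if $G_0=G/N$ and $D/N\cong D_0$ equivariantly, possibly after enlarging $R$. Sa\"idi's refinement of the Oort conjecture \cite{Saidi} asserts that a lift of a cyclic action extends to every larger cyclic action above it; see \cite{Dang,KR} for results on this. In the noncyclic case the opposite holds.

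\begin{corollary}\label{cor:extend}
Let $p$ be odd, and fix a lift of a local action of a finite group $G_0$ whose Sylow $p$-subgroup is not cyclic. Then the groups $G$ that have a lift extending it are of bounded order.
\end{corollary}

The second obstruction concerns a single action and depends only on its jumps. Every nonabelian group of odd prime power order has a local action with a non-integral upper jump \cite{EK}, and for order $p^3$ the possible jumps are listed in \cite{Elder}.

\begin{theorem}\label{th:HA}
Let $p$ be odd and let $G$ have order $p^3$. If a local $G$-action lifts to characteristic zero, then all its upper ramification jumps are integers.
\end{theorem}

Liftability passes to subgroups and quotients, so theorem \ref{th:HA} restricts every subquotient of order $p^3$ of any liftable action. For example, when $p=3$ no action of the Heisenberg group with lower jumps $11,44$ lifts, although such actions exist and their KGB obstruction vanishes.

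These results do not solve the local lifting problem for noncyclic groups. Theorem \ref{th:jordan} does not exclude that a large group has lifts with branch points very close to the boundary, and our constant is a tower of exponentials. We make no claim about integrality of the jumps for groups of order greater than $p^3$.

Both proofs study how far the elements of $G$ move the points of the disc. The identities in sections \ref{sec:notation} and \ref{sec:different} are the ones underlying Hurwitz trees \cite{GM,Henrio,BrW} and the different function of \cite{CTT}. The new ingredient is in section \ref{sec:free}. Suppose that a normal subgroup $F$ acts freely. We show that an element with a fixed point acts on the deepest part of $F$ in a way determined by its derivative at that point, which is a root of unity. Since roots of unity form cyclic groups, a deep $F$ forces $G/M$ to be cyclic. In section \ref{sec:extension} we show that a group far from cyclic always has such an $F$ in some quotient, and deduce theorem \ref{th:jordan}. Theorem \ref{th:HA} is proved in section \ref{sec:p3}, and section \ref{sec:examples} compares both theorems with the KGB obstruction.

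\section{Notation}\label{sec:notation}

Let $\OO$ be the valuation ring of an algebraic closure of $\operatorname{Frac}W(k)$ and $\mm$ its maximal ideal. We enlarge $R$ whenever convenient. We write $a\approx b$ if $a\in b(1+\mm)$.

An \emph{action on the disc} is a faithful action of a finite group $G$ by $R$-automorphisms of $R[[Z]]$. Its reduction need not be faithful. We regard the elements of $G$ as power series acting on $D=\mm$; they preserve $v(x-y)$. An open subdisc of rational radius that is stable under $G$ gives another such action after rescaling the coordinate. Except in the proof of corollary \ref{cor:extend}, $G$ is a $p$-group.

In characteristic zero the \emph{multiplier} $g\mapsto g'(x)$ embeds the stabilizer $G_x$ in the group of roots of unity. So $G_x$ is cyclic, and the fixed points of any $g\ne1$ are simple. Weierstrass preparation gives $a_g\in R\setminus\{0\}$ such that
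\begin{equation}\label{eq:weier}
gx-x\approx a_g\prod_{y\in\Fix g}(x-y)\qquad(x\in D).
\end{equation}
Put $c(g)=v(a_g)$ and $c(1)=\infty$. Then $c(g)=\inf_x v(gx-x)$, and the infimum is approached as $v(x)\to0$. Hence $c$ is a class function and $c(gh)\ge\min\{c(g),c(h)\}$. Differentiating at a fixed point $x$ gives
\begin{equation}\label{eq:eps}
\eps(g):=\frac{p}{(p-1)\ord g}=v(g'(x)-1)=c(g)+\sum_{y\in\Fix g,\ y\ne x}v(x-y).
\end{equation}
The action is a lift exactly when $c(g)=0$ for all $g\ne1$. In that case $|\Fix g|=i(g)\ge2$, where $i(g)$ is the order of vanishing of $g(z)-z$ in $k[[z]]$.

For a subgroup $N$, the quotient $D/N$ is a disc with coordinate $\pi(Z)=\prod_{n\in N}n(Z)$. By Weierstrass preparation there is a unit $\beta$, independent of $x$ and $y$, with
\begin{equation}\label{eq:quot}
\pi(x)-\pi(y)\approx\beta\prod_{n\in N}(x-ny).
\end{equation}
If $N$ is normal, then $G/N$ acts on $D/N$, and the stabilizer of $\bar x=\pi(x)$ is the image of $G_x$. For $g\notin N$ with image $\bar g$, equation \eqref{eq:quot} gives
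\begin{equation}\label{eq:herbrand}
v(\bar g\bar x-\bar x)=\sum_{n\in N}v(ngx-x),\qquad c(\bar g)=\sum_{n\in N}c(ng).
\end{equation}
So the \emph{different} $\dd(G)=\sum_{g\ne1}c(g)$ satisfies $\dd(G)=\dd(N)+\dd(G/N)$.

For $x\in D$ with image $t\in D/G$, put
\[
e(x)=e_t=|G_x|,\qquad \kappa(x)=\sum_{g\notin G_x}v(gx-x).
\]
The point $t$ is a \emph{branch point} if $e_t>1$. By \eqref{eq:quot}, the sum of $v(x-y)$ over the points $y$ above a point $t'\ne t$ is $v(t-t')/e_{t'}$. The sum over the points $y\ne x$ above $t$ is $\kappa(x)/e(x)$. Finally,
\begin{equation}\label{eq:count}
\sum_{g\ne1}|\Fix g|=|G|\sum_t\Bigl(1-\frac1{e_t}\Bigr).
\end{equation}

\section{The different and the branch locus}\label{sec:different}

\begin{lemma}\label{lem:different}
Let $x\in D$ have image $t\in D/G$, and put $e=e(x)$. Then
\[
\dd(G)=\log_pe+\frac{\kappa(x)}{e}-\sum_{t'\ne t}\Bigl(1-\frac1{e_{t'}}\Bigr)v(t-t').
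\]
\end{lemma}

\begin{proof}
Add \eqref{eq:eps} over $g\in G_x\setminus\{1\}$ and the valuation of \eqref{eq:weier} over $g\notin G_x$. The product of $\zeta-1$ over the nontrivial $e$-th roots of unity is $\pm e$, so
\[
\log_pe+\kappa(x)=\dd(G)+\sum_{y\ne x}(e(y)-1)\,v(x-y).
\]
Now group the points $y$ into orbits.
\end{proof}

\begin{lemma}\label{lem:central}
Keep this notation, and let $z\in G$ be central of order $p$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $N$ be normal, and compute $\kappa(\bar x)$ for the action of $G/N$ on $D/N$. If $N\subset G_x$, then $\kappa(x)=\kappa(\bar x)$. If $N\cap G_x=1$, then
\[
\kappa(x)=\kappa(\bar x)+e\sum_{n\in N\setminus\{1\}}v(nx-x).
\]
\item If $zx\ne x$ and $e>1$, then $(p-1)v(zx-x)\le p/((p-1)e)$. For $N=\langle z\rangle$ this gives $\kappa(x)-\kappa(\bar x)\le p/(p-1)$.
\item If $zx=x$, then
\begin{equation}\label{eq:absorb}
\frac1{p-1}=c(z)+\frac{\kappa(x)}{e}+\sum_{t'}\frac{v(t-t')}{e_{t'}},
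\end{equation}
where $t'\ne t$ runs over the images of the fixed points of $z$. Moreover
\begin{equation}\label{eq:upper}
\dd(G)+c(z)+\sum_{t'\ne t}\Bigl(1-\frac1{e_{t'}}\Bigr)v(t-t')\le\log_pe+\frac1{p-1}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:herbrand}, $\kappa(\bar x)$ is the sum of $v(gx-x)$ over $g\notin NG_x$. This gives (a). In (b), the $p-1$ points $z^jx\ne x$ are all at the same distance from $x$ and are fixed by a generator of $G_x$. Apply \eqref{eq:eps} to that generator. In (c), $\Fix z$ is a union of orbits, so \eqref{eq:absorb} is \eqref{eq:eps} for $z$. It gives $\kappa(x)/e\le1/(p-1)-c(z)$, and \eqref{eq:upper} follows from lemma \ref{lem:different}.
\end{proof}

\begin{lemma}\label{lem:branch}
For any action of a $p$-group on the disc the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Distinct branch points satisfy $v(t-t')\le4$.
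\item A disc $\{v(T-t_0)\ge\sigma\}$ contains at most $1+4/\sigma$ branch points.
\item If there are at most $r$ branch points, then $\dd(G)\ge\log_pe(x)-4r$ for all $x$. If a central element of order $p$ fixes $y$, then $e(x)\le p^{1+4r}e(y)$ for all $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be a nonempty set of branch points. Among the quotients of $G$ by the terms of a chief series, take the smallest one for which every point of $S$ is a branch point. Some $t\in S$ is not a branch point of the previous quotient, so the stabilizers above $t$ are central of order $p$. Then \eqref{eq:upper} gives
\[
\sum_{t'\in S\setminus\{t\}}v(t-t')\le4.
\]
This proves (a) and (b). Part (c) follows from (a), lemma \ref{lem:different} and \eqref{eq:upper}.
\end{proof}

\section{Normal subgroups acting freely}\label{sec:free}

Let $F\ne1$ be a normal subgroup of $G$ that acts freely on $D$. For $f\in F\setminus\{1\}$ we have $fx-x\approx a_f$ for all $x$, and $c(f)>0$. For rational $a>0$ put
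\[
F_a=\{f\in F:c(f)\ge a\},\qquad \Phi(a)=\sum_{f\in F}\min\{a,c(f)\},\qquad F^{\Phi(a)}=F_a .
\]
These are normal subgroups of $G$, in lower and upper numbering. Call $s$ a \emph{jump} if $F^{s'}\ne F^s$ for all $s'>s$, and let $\delta=\delta(F)$ be the largest jump. Then
\begin{equation}\label{eq:delta}
\delta(F)=\dd(F)+\max_{f\ne1}c(f)\ge\dd(F).
\end{equation}
We write $[h,f]=hfh^{-1}f^{-1}$.

\begin{lemma}\label{lem:key}
Let $h\ne1$ have a fixed point, with multiplier $\zeta$. Let $\bar h$ be the image of $h$ in $G/F$, and let $s>0$ be rational.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $[h,F^s]\subset F^{s+\eta}$, where $\eta=\max\{c(\bar h),\min\{s,\eps(h)\}\}$.
\item If $s>\eps(h)$ and $s+\eps(h)$ is a jump, then $s$ is a jump and $h$ does not centralize $F^s$.
\item Suppose that $s=\delta-\eps(h)>\eps(h)$. If $h'\in G$ has a fixed point with multiplier $\zeta^b$, where $p\nmid b$, then $h'$ and $h^b$ induce the same automorphism of $F^s$.
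\end{enumerate}
\end{lemma}

\begin{proof}
For each rational $a>0$ choose $\alpha_a$ of valuation $a$. Let $\lambda_a(f)\in k$ be the residue of $(fy-y)/\alpha_a$, for $f\in F_a$. It does not depend on $y$. Hence $\lambda_a:F_a\to k$ is a homomorphism, with kernel $\{f:c(f)>a\}$, and
\[
P_a(S)=\prod_{f\in F_a}(S-\lambda_a(f))
\]
is an additive polynomial. Let $\pi:D\to D/F$ be the quotient map. By \eqref{eq:quot} there is $\gamma_a$ of valuation $\Phi(a)$ such that, for all $y\in D$ and all $u\in\OO$ with residue $\bar u$,
\begin{equation}\label{eq:additive}
\frac{\pi(y+\alpha_au)-\pi(y)}{\gamma_a}\equiv P_a(\bar u)\pmod\mm .
\end{equation}
Neither $\gamma_a$ nor $P_a$ depends on $y$.

Let $x$ be the given fixed point of $h$, and define $a$ by $\Phi(a)=s$. Put
\[
a'=c(h)+\sum_{y\in\Fix h}\min\{a,v(x-y)\},\qquad
s'=c(\bar h)+\sum_{w\in\Fix\bar h}\min\{s,v(\bar x-w)\}.
\]
By \eqref{eq:weier} there is a nonzero polynomial $\varphi_h\in k[S]$ with $\varphi_h(0)=0$ such that
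\[
\frac{hy-y}{\alpha_{a'}}\equiv\varphi_h(\bar u)\pmod\mm\qquad\text{for }y=x+\alpha_au .
\]
For all but finitely many $\bar u$ we compute the valuation of $\pi(hy)-\pi(y)=\bar h\bar y-\bar y$ in two ways. Equation \eqref{eq:additive} for $a'$ gives $\Phi(a')$. Equation \eqref{eq:additive} for $a$, with \eqref{eq:weier} for $\bar h$, gives $s'$. Thus $\Phi(a')=s'$.

Now take $y=fx$ with $f\in F_a$. Then $hy=[h,f]y$, so
\begin{equation}\label{eq:comm}
[h,f]\in F_{a'}=F^{s'},\qquad \lambda_{a'}([h,f])=\varphi_h(\lambda_a(f)).
\end{equation}
Since $F$ acts freely, $\bar h$ has the same order as $h$ and has multiplier $\zeta$ at $\bar x$. Equation \eqref{eq:eps} for $\bar h$ gives $s'\ge s+\eta$. This proves (a).

Suppose that $s>\eps(h)$. By \eqref{eq:eps}, every fixed point $w\ne\bar x$ of $\bar h$ has $v(\bar x-w)<s$. Hence $s'=s+\eps(h)$, and
\[
\bar h\bar y-\bar y\approx(\zeta-1)(\bar y-\bar x)\qquad\text{whenever } v(\bar y-\bar x)\ge s .
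\]
Comparing residues instead of valuations, we obtain
\begin{equation}\label{eq:functional}
P_{a'}\circ\varphi_h=\xi_hP_a,
\end{equation}
where $\xi_h\ne0$ is the residue of $(\zeta-1)\gamma_a/\gamma_{a'}$.

If $s'$ is a jump, then $P_{a'}$ has a nonzero root. Write that root as $\varphi_h(S_0)$ with $S_0\in k$. Then $S_0\ne0$, and $P_a(S_0)=0$ by \eqref{eq:functional}. So $S_0=\lambda_a(f)$ for some $f\in F^s$, and $s$ is a jump. By \eqref{eq:comm}, $[h,f]\ne1$. This proves (b).

In (c), the elements $h$ and $h'$ have the same order, so they give the same $a'$, and $F_{a'}=F^\delta$. Since $\zeta^b-1\approx b(\zeta-1)$, we have $\xi_{h'}=b\xi_h$. Additivity of $P_{a'}$ gives $P_{a'}\circ(\varphi_{h'}-b\varphi_h)=0$. Thus $\varphi_{h'}-b\varphi_h$ is constant, and it vanishes at $0$. The map $\lambda_{a'}$ is injective on $F^\delta$, so $[h',f]=[h,f]^b$ for $f\in F^s$ by \eqref{eq:comm}. By (a), $h$ centralizes $F^\delta$. Therefore $[h,f]^b=[h^b,f]$.
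\end{proof}

We apply the lemma under the following hypothesis on a normal subgroup $M$ and an integer $r$:
\begin{equation}\label{eq:H}\tag{H}
\begin{gathered}
\text{there are at most $r$ branch points, $G/M$ is not cyclic,}\\
\text{and every element of $G\setminus M$ has a fixed point.}
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:shallow}
Assume \eqref{eq:H}, and let $e$ be the largest order of a stabilizer. Then $\delta(F)\le8pr/e$.
\end{proposition}

\begin{proof}
Let $g$ generate a stabilizer of order $e$, and put $\eps=\eps(g)\le2/e$. Let $\ell$ be the least integer with $p^\ell\ge2r$, so that $p^\ell<2pr$. Suppose that $\delta>8pr/e$. Then $\delta>2p^\ell\eps$.

For $0\le j\le\ell$ let $C_j$ be the centralizer of $F^{\delta-p^j\eps}$ in $G$. It is a normal subgroup. If $h\ne1$ has a fixed point, then
\begin{equation}\label{eq:Cj}
h\in C_j\iff\eps(h)>p^j\eps .
\end{equation}
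Indeed, if $\eps(h)>p^j\eps$, then lemma \ref{lem:key}(a) puts $[h,F^{\delta-p^j\eps}]$ in a term beyond $\delta$. Otherwise, by lemma \ref{lem:key}(b), $h$ does not centralize the subgroup $F^{\delta-\eps(h)}$ of $F^{\delta-p^j\eps}$.

Let $h\notin M\langle g\rangle$. Every element of $h\langle g\rangle$ has a fixed point. We claim that this coset meets $C_\ell$. Suppose that $j\le\ell$ and that $h_j\in h\langle g\rangle$ has $\eps(h_j)\ge p^j\eps$; for $j=0$ we take $h_0=h$. If the inequality is strict, put $h_{j+1}=h_j$. Otherwise $h_j$ has the same order as $g^{p^j}$. Its multiplier is then a power of the multiplier of $g^{p^j}$, with exponent $b$ prime to $p$, and we put $h_{j+1}=h_jg^{-bp^j}$. By \eqref{eq:Cj} in the first case, and by lemma \ref{lem:key}(c) in the second, $h_{j+1}\in C_j$. Then \eqref{eq:Cj} gives $\eps(h_{j+1})\ge p^{j+1}\eps$. The claim follows by induction.

The subgroup $M\langle g\rangle$ is proper, so its complement generates $G$. Hence $G=C_\ell\langle g\rangle$. Since $g^{p^{\ell+1}}\in C_\ell$, the quotient $G/C_\ell$ is cyclic of order at most $p^{\ell+1}$. In particular $C_\ell\not\subset M$, and
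\[
|C_\ell\setminus M|\ge\frac{|G|}{2p^{\ell+1}} .
\]
By lemma \ref{lem:key}(b) for $g$, the numbers $\delta-j\eps$ with $0\le j\le p^\ell$ are all jumps. So $F^{\delta-p^\ell\eps}$ has order at least $p^{p^\ell+1}$. This group acts freely on the nonempty fixed set of each element of $C_\ell\setminus M$. Now \eqref{eq:count} gives $p^{p^\ell-\ell}<2r\le p^\ell$, which is impossible because $p^\ell\ge2\ell$.
\end{proof}

\begin{proposition}\label{prop:small}
Assume \eqref{eq:H}, and suppose that $c(g)\ge\sigma/|G|$ for all $g\notin M$, where $\sigma>0$. Then
\[
|F|\le(2r)^{1+8pr[G:F]/\sigma}.
\]
\end{proposition}

\begin{proof}
At least half of the elements of $G$ lie outside $M$. By \eqref{eq:count}, one of them, say $g$, has at most $2r$ fixed points. Then $|C_F(g)|\le2r$. We have $F\subset M$, so \eqref{eq:herbrand} gives $c(\bar g)\ge\sigma/[G:F]$.

By lemma \ref{lem:key}(a), $f\mapsto[g,f]$ maps $F^s$ to $F^{s+c(\bar g)}$. Each fibre lies in a coset of $C_F(g)$, so $|F^s|\le2r\,|F^{s+c(\bar g)}|$. Iterate this, starting from a small $s$ with $F^s=F$. The result is $|F|\le(2r)^{1+\delta/c(\bar g)}$, and $\delta\le8pr$ by proposition \ref{prop:shallow}.
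\end{proof}

\section{Extensions of a given lift}\label{sec:extension}

\begin{proposition}\label{prop:jordan}
Let a $p$-group $G$ act on the disc. Assume \eqref{eq:H}, and suppose that $c(g)\ge\sigma/|G|$ for all $g\notin M$. Then $G$ has a normal subgroup that fixes a point and whose index is bounded in terms of $p,r,\sigma$. If $p$ is odd, then $|G|$ is bounded in terms of $p,r,\sigma$.
\end{proposition}

\begin{proof}
Refine the filtration of $G$ by the values of $c$ to a chief series $G=N_0\supset\dots\supset N_m=1$. Put $G_j=G/N_j$ and $D_j=D/N_j$, and let $z_j$ generate the central subgroup $N_{j-1}/N_j$ of $G_j$. For $n\in N_j$ and $g\notin N_j$ we have $c(n)\ge c(g)$, and also $c(n)\ge c(ng)$. Hence $c(ng)=c(g)$. By \eqref{eq:herbrand},
\begin{equation}\label{eq:adapted}
c(z_j)\le p\,c(z_{j+1}).
\end{equation}

For $x\in D$ let $e_j(x)$ and $\kappa_j(x)$ be the invariants of its image in $D_j$, and put $E_j=\max_xe_j(x)$. Say that $x$ \emph{absorbs} step $j$ if $z_j$ fixes the image of $x$. In that case $e_j(x)=pe_{j-1}(x)$, and otherwise $e_j(x)=e_{j-1}(x)$. Call a step \emph{free} if no point absorbs it. Points in one orbit absorb the same steps, so at most $r\log_pE_j$ of the first $j$ steps are not free.

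Suppose that the steps $a+1,\dots,b$ are free; we call this a \emph{run}. Then $F=N_a/N_b$ acts freely on $D_b$. The elements of $N_a\setminus N_b$ have no fixed point in $D$, and they generate $N_a$. Thus $N_a\subset M$. It follows, using \eqref{eq:herbrand}, that $G_b$ and $M/N_b$ satisfy the hypotheses of propositions \ref{prop:shallow} and \ref{prop:small}. With \eqref{eq:delta} we obtain
\begin{equation}\label{eq:run}
\dd(F)\le\frac{8pr}{E_b},\qquad |G_b|\le|G_a|\,(2r)^{1+8pr|G_a|/\sigma}.
\end{equation}

\smallskip
\noindent\emph{Step 1. There is a constant $E=E(p,r)$ with the following property: if $j<m$, $e_j(x)=E_j$, and $x$ absorbs step $j$ but not step $j+1$, then $E_j\le E$.}

Write $e=E_j=p^n$. We first bound $\kappa_j(x)$ from above. At the first step absorbed by $x$, equation \eqref{eq:absorb} gives $\kappa\le p/(p-1)\le2$. By lemma \ref{lem:central}(a,b), each later step that is not free increases $\kappa$ by at most $2$. By lemma \ref{lem:central}(a) and \eqref{eq:run}, each run increases it by $e_b(x)\dd(F)\le8pr$. Up to step $j$ there are at most $rn$ steps that are not free, and each maximal run is followed by one of them. Therefore
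\[
\kappa_j(x)\le2+rn(2+8pr).
\]

Now consider \eqref{eq:absorb} for $z_j$ acting on $D_j$. Since $x$ does not absorb step $j+1$, lemma \ref{lem:central}(b) gives $c(z_{j+1})\le2/e$. By \eqref{eq:adapted}, $c(z_j)\le2p/e$. By lemma \ref{lem:branch}(a,c), the last sum in \eqref{eq:absorb} is at most $4rp^{1+4r}/e$. Multiplying by $e$, we find
\[
\frac{p^n}{p-1}\le2p+2+rn(2+8pr)+4rp^{1+4r}.
\]
This bounds $n$.

\smallskip
\noindent\emph{Step 2. The bound on the index.}

We may assume $E\ge1$. Let $j$ be the largest index with $E_j\le E$. Among the first $j$ steps there are at most $r\log_pE$ that are not free, and at most $1+r\log_pE$ maximal runs. Applying \eqref{eq:run} to these runs in turn bounds $|G_j|$ by a constant $B$ depending only on $p,r,\sigma$.

We claim that $N_j$ fixes a point. This is clear if $j=m$. Otherwise choose $y$ with $e_{j+1}(y)=E_{j+1}>E$. Then $y$ absorbs step $j+1$. By step 1 it absorbs the next step too, so its stabilizer still has maximal order, and so on to the end of the series. Hence $|G_y\cap N_j|=e_m(y)/e_j(y)=|N_j|$, that is, $N_j\subset G_y$.

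\smallskip
\noindent\emph{Step 3. The bound on the order for odd $p$.}

Enlarging $M$, we may assume that $G/M\cong C_p\times C_p$. The group $N=N_j$ is cyclic, and $G$ acts on it through a $p$-group of order $q'\le B$. As $p$ is odd, this group fixes the $q'$-th powers in $N$. So $N$ contains a central subgroup $A$ of $G$ of index $q\le B^2$.

The transfer $g\mapsto g^q$ is a homomorphism from $G$ to the cyclic group $A$. Its kernel therefore contains an element $g\notin M$. Let $x$ be a fixed point of $g$. Since $g$ is not a $p$-th power, $G_x=\langle g\rangle$, and so $|A_x|\le q$.

The action of $A$ has at most $rq$ branch points, and $A$ fixes a point. By lemma \ref{lem:branch}(c),
\[
\dd(A)\ge\log_p|A|-4rq .
\]
On the other hand the orbit $Ax$ consists of fixed points of $g$. Lemma \ref{lem:different} for $A$ at $x$, together with \eqref{eq:eps}, gives
\[
\dd(A)\le\log_p|A_x|+\sum_{x'\in Ax,\ x'\ne x}v(x-x')\le\log_pq+1 .
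\]
This bounds $|A|$, and hence $|G|$.
\end{proof}

\begin{proof}[Proof of theorem \ref{th:jordan}]
We may assume that $\sigma$ is rational. Choose $x$ above $t_0$, and define $a>0$ by
\[
\sum_{g\in G}\min\{a,v(x-gx)\}=\sigma .
\]
By \eqref{eq:quot}, the preimage of $\{v(T-t_0)\ge\sigma\}$ is the union of the translates of the disc $\Delta=\{v(Z-x)\ge a\}$. Let $H$ be the stabilizer of $\Delta$.

Every $g\notin M$ has at least two fixed points, and all of them lie above branch points of $D/M\to D/G$. Hence $g$ is conjugate to an element of $H$. If $H\ne G$, then $H$ lies in a normal subgroup $H'$ of index $p$, and $G=M\cup H'$. A group is not the union of two proper subgroups, so $H=G$. It follows that $a=\sigma/|G|$ and that $\Delta$ contains the fixed points of every $g\notin M$.

Consider the action of $G$ on the open disc $D'=\{v(Z-x)>a/2\}$. Its image in $D/G$ is $\{v(T-t_0)>\sigma/2\}$. By lemma \ref{lem:branch}(b) for $D$, this image contains at most $1+8/\sigma$ branch points. After rescaling $D'$, equation \eqref{eq:weier} gives
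\[
c(g)=(i(g)-1)\frac a2\ge\frac{\sigma/2}{|G|}\qquad(g\notin M).
\]
Proposition \ref{prop:jordan} applies to $D'$. A subgroup fixing a point is cyclic, so the theorem follows.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:extend}]
Let $G_0=G/N$, and let $P$ and $P_0$ be the Sylow $p$-subgroups of $G$ and $G_0$; they are normal. In $G/(N\cap P)$ the image of $N$ is a normal cyclic subgroup of order prime to $p$. If it were nontrivial, a generator would have exactly one fixed point on $D/(N\cap P)$. The whole group $G/(N\cap P)$ would fix that point and be cyclic, contrary to the hypothesis on $G_0$.

So $N\subset P$, and $D/N\to D/P$ is the fixed cover $D_0\to D_0/P_0$. Its finitely many branch points lie in a disc $\{v(T)\ge\sigma\}$ for some $\sigma>0$. Theorem \ref{th:jordan}, with $M=N$, gives $|G|\le B(p,\sigma)\,[G_0:P_0]$.
\end{proof}

\begin{remark}
In proposition \ref{prop:jordan} it is not enough that $G$ be noncyclic and generated by its stabilizers. Let $\mathcal F$ be a Lubin--Tate formal group for $\mathbb Z_p[\zeta_p]$. The groups $\mathcal F[(\zeta_p-1)^n]\rtimes\mu_p$ act on the disc by translations and multiplications, with $p$ branch points for every $n$. Here the elements with no fixed point generate a subgroup with cyclic quotient.
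\end{remark}

\section{Groups of order \texorpdfstring{$p^3$}{p3}}\label{sec:p3}

The abelian case of theorem \ref{th:HA} is the Hasse--Arf theorem. In this section $p$ is odd and $G$ is nonabelian of order $p^3$, with centre $C=\langle z\rangle$. Choose a subgroup $A\cong C_p\times C_p$; it is normal and contains $C$. If $G$ has exponent $p^2$, then $A$ contains all elements of order $p$.

For an action of $G$ on the disc there are three kinds of branch points. Let
\begin{itemize}
\item $m$ be the number whose stabilizers are noncentral of order $p$;
\item $b$ be the number whose stabilizers equal $C$;
\item $d$ be the number whose stabilizers have order $p^2$, and so contain $C$.
\end{itemize}

We need the usual normal form for covers of degree $p$; see \cite{GM,Henrio}. Let $\tau$ be an automorphism of order $p$ of a disc $D'$, with $h$ fixed points, and let $W$ be a coordinate on $D'/\langle\tau\rangle$. Over a sufficiently thin annulus $0<v(W)<\eta$, the cover is given by one of the equations
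\begin{equation}\label{eq:kummer}
y^p=W^n(1+\theta)\qquad\text{or}\qquad y^p=1+aW^n(1+\theta),
\end{equation}
where $p\nmid n$ and $v(\theta)>0$, and where $0<v(aW^n)<p/(p-1)$ in the second case. Over this annulus, $v(\tau x-x)-v(x)$ equals $1/(p-1)$ in the first case and $1/(p-1)-v(aW^n)/p$ in the second. By \eqref{eq:weier} it also equals $c(\tau)+(h-1)v(W)/p$. So the first case occurs exactly when $h=1$, and in the second case
\begin{equation}\label{eq:n}
n=1-h .
\end{equation}
In particular, $h\equiv1\pmod p$ implies $h=1$.

The next computation is an analogue, on the boundary of the disc, of those in \cite{EK,Elder}.

\begin{lemma}\label{lem:edge}
If $p\nmid m$, then $m=pb+1$.
\end{lemma}

\begin{proof}
Let $Y=D/A$, with coordinate $W$, and take $\rho\in G\setminus A$. Among the $m$ branch points of the first kind, let $\mu$ have their stabilizers in $A$. Then $\rho$ acts on $Y$ with $s=m-\mu+d$ fixed points.

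Let $\chi_0$ be a character of $A$ with $\chi_0(z)\ne1$. Its conjugate by $\rho$ is $\chi_0\chi_1$, where $\chi_1$ has kernel $C$. Each of $\chi_0,\chi_1$ defines a cover of $Y$ by a disc, of degree $p$. Conjugation by $\rho$ permutes transitively the $p$ subgroups of order $p$ in $A$ other than $C$. Hence these two covers have
\[
h_0=(p-1)\mu+pb+d\qquad\text{and}\qquad h_1=p\mu
\]
branch points. If $h_0=1$, then $\mu=0$ and $d=1$. In that case $G$ has exponent $p^2$ and $m=\mu=0$, which is excluded.

So on a thin annulus $\chi_0$ has a Kummer generator $f=1+aW^{n}(1+\theta)$ with $n=1-h_0$ prime to $p$. By \eqref{eq:weier}, on such an annulus
\[
\rho(W)=W\bigl(1+a'W^{s-1}(1+\theta')\bigr),\qquad v(\theta')>0,\quad v(a'W^{s-1})>0 .
\]
On each circle of the annulus, the operator $\rho-1$ raises the Gauss valuation by at least $v(a'W^{s-1})$. It follows that $\chi_1$ has the Kummer generator
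\[
f(\rho W)/f(W)=1+naa'\,W^{n+s-1}(1+\theta''),\qquad v(\theta'')>0 .
\]
The exponent is $n+s-1=m-p\mu-pb$, which is prime to $p$. The cover defined by $\chi_1$ is connected over every thin annulus, so after shrinking the annulus this is an equation of the second type in \eqref{eq:kummer}. By \eqref{eq:n}, $m-p\mu-pb=1-p\mu$.
\end{proof}

\begin{proposition}\label{prop:one}
If $p\nmid m$, then the action has exactly one branch point.
\end{proposition}

\begin{proof}
We use induction on the number of branch points, and suppose that there are at least two. Let $\Delta$ be the smallest closed disc containing all points with nontrivial stabilizer. The group $G$ acts on the reduction of $\Delta$, an affine line, by translations. Let $I$ be the kernel of this action. It contains $C$ and all stabilizers.

Suppose first that $I\ne G$. Since $m>0$, we have $I=\langle w,z\rangle$ for a noncentral $w$ of order $p$, and so $d=0$. Let $A'\ne I$ be another subgroup of index $p$. The cover $D/A'\to D/G$ has exactly $m$ branch points, and $m\equiv1\pmod p$ by lemma \ref{lem:edge}. Hence $m=1$, and then $b=0$. So there is only one branch point, a contradiction.

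Thus $I=G$, and $G$ acts on each residue class of $\Delta$, which is an open disc. Rescale these discs. All fixed points lie in $\Delta$, so by \eqref{eq:weier} the function $c$ is the same on all of them. For the rest of the proof, $c$ and $\dd=\dd(G)$ refer to these rescaled discs.

By the minimality of $\Delta$, each residue class has fewer branch points than $D$. The invariant $m$ is additive over the classes. By induction there is a class $D_1$ with exactly one branch point, whose stabilizers are noncentral of order $p$. Let $x_1\in D_1$ have stabilizer $\langle w\rangle$. We claim that
\begin{equation}\label{eq:window}
\dd+c(z)>\frac p{p-1},\qquad \dd\le2 .
\end{equation}

On $D_1$ the element $z$ acts freely and $\Fix w=Cx_1$. So \eqref{eq:eps} gives $1/(p-1)=c(w)+(p-1)c(z)$. Also $c(z)\ge c(w)$, because $z$ is a product of conjugates of $w^{\pm1}$. Hence $p\,c(z)\ge1/(p-1)$. Lemma \ref{lem:different} gives
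\[
\dd=1+\frac{\kappa(x_1)}p>1+(p-1)c(z),
\]
since the orbit of $x_1$ is larger than $Cx_1$. This proves the first inequality. For the second, take a chief series $G\supset A'\supset C\supset1$ with $w\notin A'$. For $G/A'$ we have $\kappa=0$. Two applications of lemma \ref{lem:central}(b) give $\kappa(x_1)\le2p/(p-1)$, so $\dd\le1+2/(p-1)\le2$.

A point with stabilizer $C$, in any residue class, would contradict \eqref{eq:upper} and \eqref{eq:window}. Thus $b=0$, and $m=1$ by lemma \ref{lem:edge}. So there is a class $D_2\ne D_1$ containing a point $x_2$ with stabilizer of order $p^2$, and all nontrivial stabilizers in $D_2$ have this order.

We show that $D_2$ has only one branch point. If it had two, we could choose one of the $p+1\ge4$ subgroups $A'$ of index $p$ so that $G/A'$ is branched at both of them and at the branch point of $D_1$. By lemma \ref{lem:different}, $\dd(G/A')$ would equal $1$ on $D_1$ and be less than $1$ on $D_2$. But $\dd(G/A')=\dd(G)-\dd(A')$ is the same on both.

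Lemma \ref{lem:different} at $x_2$ now gives $\dd=2+\kappa(x_2)/p^2>2$, contradicting \eqref{eq:window}.
\end{proof}

\begin{proof}[Proof of theorem \ref{th:HA}]
Consider a lift, with $r$ branch points. Its quotients of order $p$ have at least two branch points, so $p\mid m$ by proposition \ref{prop:one}.

The last nontrivial ramification group is central, hence equal to $C$. All upper jumps but the last are jumps of the abelian group $G/C$, so they are integers. By \cite[IV, \S3]{Serre} and \eqref{eq:count}, the last jump $u$ satisfies
\[
u+1=\frac1{|G|}\Bigl(\sum_{g\ne1}i(g)+i(z)\Bigr)
=\sum_t\Bigl(1-\frac1{e_t}\Bigr)+\frac bp+\frac d{p^2}=r-\frac mp .
\]
So $u$ is an integer.
\end{proof}

\section{Examples}\label{sec:examples}

Let $p$ be odd. A local action of a $p$-group $G$ extends to its Harbater--Katz--Gabber curve $X$, which is a $G$-cover of $\mathbb P^1_k$ with a single ramification point. The KGB obstruction vanishes if there is a $G$-curve $X'$ in characteristic zero such that $X'/H$ and $X/H$ have the same genus for every subgroup $H$ \cite{CGH}. By the Riemann--Hurwitz formula, it suffices to find a connected $G$-cover of $\mathbb P^1_{\mathbb C}$ on which every $g\ne1$ has exactly $i(g)$ fixed points.

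\subsection{Heisenberg actions}
The Heisenberg group of order $p^3$ acts on the curve $y^p+y=x^{p+1}$ and fixes the point at infinity, with lower jumps $1$ and $p+1$. Let $\lambda>0$ be even with $\lambda\equiv1\pmod p$, and put $\nu=p\lambda-1$. A tame base change of degree $\nu$ gives a local action with lower jumps $\nu$ and $(p+1)\nu$. Its last upper jump is $\nu+\nu/p$. By theorem \ref{th:HA}, no action with this filtration lifts.

Its KGB obstruction nevertheless vanishes. For each of the $p+1$ classes of noncentral subgroups of order $p$, take $\lambda$ branch points, in pairs with monodromy $g,g^{-1}$. Add $b=((p+1)\lambda-1)/p\ge2$ branch points whose monodromies are nontrivial central elements with product $1$. On the resulting cover a noncentral element has $p\lambda=\nu+1$ fixed points, and $z$ has $p^2b=(p+1)\nu+1$. The case $p=3$, $\lambda=4$ gives the jumps $11,44$ of the introduction.

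\subsection{A tower above a liftable action}
We construct local actions of arbitrarily large groups, all with vanishing KGB obstruction and with a common liftable quotient of type $C_p^3$. By corollary \ref{cor:extend}, a given lift of that quotient extends to only finitely many of them. The groups come from a quaternion algebra. They appear in \cite{BCEL} as groups covered by the conjugates of few procyclic subgroups.

Let $\mathcal B$ be the maximal order of the quaternion division algebra over $\mathbb Q_p$, and let $\Lambda\cong\mathbb Z_p^3$ be the set of elements of trace zero in $p\mathcal B$. The groups $\Gamma_j=\exp(p^j\Lambda)$, $j\ge0$, are uniform. Each $\Gamma_j/\Gamma_{j+1}\cong C_p^3$ is central in $\Gamma_0/\Gamma_{j+1}$, and $\exp$ identifies $\Lambda/p^n\Lambda$ with $G_n=\Gamma_0/\Gamma_n$, compatibly with powers and conjugation \cite{DDMS}. Say that a nontrivial cyclic subgroup $H\subset G_n$ has \emph{level} $j$ if it is generated by $\exp X$ with $X\in p^j\Lambda\setminus p^{j+1}\Lambda$. If $j\ge1$, then $H$ lies in exactly $p^2$ cyclic subgroups of level $j-1$.

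The index $[N(H):H]$ divides a power $q_j$ of $p$ that does not depend on $n$. To see this, let $c_1,c_2,c_3$ denote constants depending only on $j$. Suppose that $u=\exp Y$ normalizes $H$. Then $uXu^{-1}\equiv aX\pmod{p^n}$ with $a\equiv1\pmod p$. The element $X^2\in\mathbb Q_p$ is invariant under conjugation and has bounded valuation, so $a\equiv1\pmod{p^{n-c_1}}$. Write $u=s_0+s_1Y$ with $s_0,s_1\in\mathbb Z_p^\times$. Let $Y'$ be the component of $Y$ orthogonal to $X$ for the norm form. Then $uX-Xu=2s_1Y'X$, so $Y'\in p^{n-c_2}\mathcal B$. This leaves at most $p^{n+c_3}$ classes for $Y$ modulo $p^n\Lambda$, whereas $|H|=p^{n-j}$.

We now choose integers $i_j$ divisible by $2q_jq_{j+1}p^{3j+4}$, and compatible local $G_n$-actions with $i(g)=i_j$ for $g$ of level $j$. For every $N$, Matignon \cite{Matignon} constructed a liftable $C_p^N$-action with the single jump $(p-1)p^{N-1}-1$. A quotient $G_1\cong C_p^3$ of it, for large $N$, gives $i_0$ and the first upper jump $u_0=i_0-1$.

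Suppose that the $G_j$-action has been constructed. The absolute Galois group of $k((t))$ has $p$-cohomological dimension one, so its map to $G_j$ lifts to $G_{j+1}$. Choose $i_j>p^2i_{j-1}$, with the required divisibility, so large that
\[
u_j=u_{j-1}+(i_j-i_{j-1})/p^{3j}
\]
exceeds all upper jumps of this lifted map. Then $u_j\equiv-1\pmod p$. Twist the lifted map by the homomorphism to $\Gamma_j/\Gamma_{j+1}\cong C_p^3$ defined by $y^{p^3}-y=t^{-u_j}$. The twisted map is surjective, and its last ramification group is $\Gamma_j/\Gamma_{j+1}$, with upper jump $u_j$. This is the required $G_{j+1}$-action.

Finally put $i_{-1}=0$. For each conjugacy class of cyclic subgroups $H\subset G_n$ of level $j$, the number
\[
b_H=\frac{i_j-p^2i_{j-1}}{[N(H):H]}
\]
is a positive even integer. Take a connected $G_n$-cover of $\mathbb P^1_{\mathbb C}$ with $b_H$ branch points of class $H$, in pairs with monodromy $g,g^{-1}$. Exactly $i_j-p^2i_{j-1}$ of its points have stabilizer $H$. An element of level $j$ therefore has
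\[
\sum_{l=0}^{j}p^{2l}\,(i_{j-l}-p^2i_{j-l-1})=i_j
\]
fixed points. So the KGB obstruction vanishes for every $n$.

\end{document}
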